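\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\imag}{\sqrt{-1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

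\title[Quiver vortices and singular polarizations]{Hitchin--Kobayashi correspondence, quiver sheaves, and singular polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact K\"ahler manifold, a twisted quiver bundle is polystable exactly when the quiver vortex equations can be solved on it. We extend this correspondence to torsion-free quiver sheaves on a compact normal space, polarized by any Gauduchon metric of finite volume and mass on a Zariski open subset. We require only that the space be bimeromorphic to a K\"ahler manifold, or that the metric be bounded below, and we show by an example that this requirement cannot be dropped. The result is new already for a single vector bundle, and it covers every big class on a compact K\"ahler manifold, nef or not.
\end{abstract}
\maketitle

\section*{Introduction}

A \emph{twisted quiver sheaf} has a coherent sheaf $\cE_v$ at each vertex of a quiver and a morphism $\phi_a:\cE_{ta}\otimes M_a\to\cE_{ha}$ along each arrow, where the $M_a$ are fixed. Vector bundles, Higgs bundles, holomorphic triples and chains are examples. \'Alvarez-C\'onsul and Garc\'{\i}a-Prada \cite[Theorem 3.1]{AG} proved that a twisted quiver bundle on a compact K\"ahler manifold is polystable if and only if it carries a solution of the \emph{quiver vortex equations}. For one vertex and no arrows, this is the theorem of Donaldson, Uhlenbeck and Yau \cite{Do,UY}.

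In this paper the base $X$ is a compact normal complex space, and the metric $\omega$ is given only on a Zariski open subset $U$. We ask that $\omega$ be Gauduchon and have finite volume and finite mass, so that degrees can be defined. If $X$ is bimeromorphic to a K\"ahler manifold, we prove the correspondence with no further condition on $\omega$, which may degenerate or blow up in any way along $X\setminus U$. For general $X$ we prove it when $\omega^{n-1}$ is bounded below. We also show that semistability is equivalent to the existence of approximate solutions (Theorem \ref{thm:main}). One would like to drop both alternatives, but the resulting statement is false, even for a rank two bundle and a K\"ahler metric (Proposition \ref{prop:counter}).

For quiver bundles, the theorem of \cite{AG} has been extended to smooth non-K\"ahler metrics on compact manifolds by X.~Zhang \cite{Z} and by Hu and Huang \cite{HH}. The semistable case is treated in \cite{CCSZ}. Singular data have been studied mainly for sheaves without arrows. Bando and Siu \cite{BS} dealt with reflexive sheaves, and normal K\"ahler spaces are considered in \cite{Ch,CGN}. The two results closest to ours are the following. Pan \cite{Pa} treats reflexive sheaves on any compact normal space, for Gauduchon metrics uniformly equivalent to a hermitian metric of the space. Jinnouchi \cite{J2} treats nef and big classes on K\"ahler manifolds, for \emph{adapted} currents. These have minimal singularities, a polynomial lower bound, and smooth approximations with volume densities bounded in $L^p$. Big classes with a suitable birational Zariski decomposition appear in \cite{J1}. All these metrics satisfy our hypotheses. So does every closed positive current on a compact K\"ahler manifold that is a K\"ahler metric on some Zariski open set, and this gives the correspondence for all big classes (Corollary \ref{cor:big}).

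The usual proofs need a global bound of $\sup|\log(K^{-1}H)|$ by an integral, where $K$ is a reference metric. Such a bound is derived from Sobolev or mean value inequalities, or it is assumed, as in the non-compact theories of Simpson \cite{S}, Mochizuki \cite{Mo} and Zhang, Zhang and Zhang \cite{ZZZ}. It is not available here. We keep the perturbed equation and the weakly holomorphic subbundles of Uhlenbeck and Yau, which are also used in \cite{ZZZ}, and we test the equation only against the bounded endomorphism $(1+K^{-1}H)^{-1}$. For this, integrable curvature is enough. When no solution exists, the outcome is a destabilizing subbundle of finite energy on $U$. To extend it to $X$, we bound its Monge--Amp\`ere mass by means of an extremal function.

\section{Singular metrics and degrees}

Throughout, $X$ is a connected compact normal complex space of dimension $n\geq1$, $\omega_X$ is a hermitian metric on $X$, and $U\subset X_{\rm reg}$ is the complement of a proper analytic subset of $X$.

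\subsection{Finite Gauduchon metrics}

\begin{definition}
A \emph{finite Gauduchon metric} on $U$ is a smooth hermitian metric $\omega$ on $U$ such that
$$
\partial\dbar\,\omega^{n-1}=0,\qquad \int_U\omega^n<\infty,\qquad \int_U\omega_X\wedge\omega^{n-1}<\infty .
$$
\end{definition}

Fix such a metric. Functions are integrated over $U$ against $\omega^n/n!$, and $\Vol=\int1$. Let $\Lambda$ be contraction with $\omega$, and put $L=\imag\Lambda\partial\dbar$. Then $\Lambda\omega_X$ is integrable, and $\int Lf=0$ if $f$ is smooth with compact support.

An open set $W\subset U$ is \emph{large} if $U\setminus W$ is a proper analytic subset of $U$. A \emph{barrier} on $W$ is a smooth function $w\geq0$ such that $Lw$ is integrable and $\int Lw=0$. Barriers form a convex cone containing the positive constants. A function $f$ is \emph{small} if $|f|\leq w$ for some barrier $w$.

\subsection{Models}\label{sub:models}

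A \emph{model} is a composition of finitely many blow-ups $p:Y\to X$ with $Y$ smooth. We write $p^\sharp\cF=p^*\cF/\text{torsion}$. We use the following standard consequences of Hironaka's resolution and flattening theorems \cite{Hi}.

Any two models are dominated by a third. If $X$ is bimeromorphic to a K\"ahler manifold, the third can be taken K\"ahler. Given finitely many torsion-free sheaves, locally free on a Zariski open set $U'\subset X_{\rm reg}$, there is a model with centres over $X\setminus U'$ on which the sheaves $p^\sharp\cF$ are locally free and $p^{-1}(X\setminus U')$ is a divisor. Finally, each model has an effective divisor $\Xi$, lying over the centres, with $\cO(-\Xi)$ relatively ample. So for a suitable metric on $\cO(\Xi)$ and a large $C$, the form
\begin{equation}\label{eq:omegaY}
\omega_Y=C\omega_X+\ddb\log|s_\Xi|^2
\end{equation}
extends to a hermitian metric on $Y$. Here $s_\Xi$ is the canonical section.

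\subsection{Integration by parts}

Fix a smooth convex function $\chi$ with $\chi(x)=0$ for $x\leq-1$ and $\chi(x)=x$ for $x\geq1$.

\begin{lemma}\label{lem:psi}
On each large open set $W$ there is a smooth proper function $\psi:W\to(-\infty,0]$ with $\ddb\psi\geq-\omega_X$.
\end{lemma}

\begin{proof}
Take a model with centres over $X\setminus U$ on which $\Delta=p^{-1}(X\setminus U)$ is a divisor. By \eqref{eq:omegaY}, the function $\psi_0=\delta(\log|s_\Xi|^2+\delta\log|s_\Delta|^2)-C$ solves the problem for $W=U$, if $\delta>0$ is small and $C$ is large.

In general, there is a smooth function $\psi_1\leq0$ on $W$ that tends to $-\infty$ along $U\setminus W$ and whose complex Hessian is locally bounded below on $U$ \cite[Proposition 1.4]{De}. Choose $\eta_k\in(0,1]$ with $\eta_k\ddb\psi_1\geq-\omega_X$ on $\{\psi_0\geq-4^k-1\}$, and put
$$
\psi=\sum_{k\geq2}2^{-k}\big(\chi(\psi_0+\eta_k\psi_1+4^k)-4^k\big).
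$$
The $k$th term is non-positive, has complex Hessian at least $-2^{1-k}\omega_X$, and equals $-2^k$ outside a compact subset of $W$. On a given compact subset it equals $2^{-k}(\psi_0+\eta_k\psi_1)$ for large $k$, so the series converges smoothly.
\end{proof}

\begin{lemma}\label{lem:stokes}
Let $f$ be smooth on a large open set, and let $Lf$ be bounded below by an integrable function.
\begin{enumerate}
\item[(i)] If $f$ is bounded above, then $Lf$ is integrable and $\int Lf\leq0$.
\item[(ii)] If $f$ is small, then $Lf$ is integrable and $\int Lf=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $f_\delta=f+\delta\psi+1/\delta$. Since $\chi(f_\delta)$ has compact support,
$$
0=\int L\chi(f_\delta)\geq\int\chi'(f_\delta)(Lf-\delta\Lambda\omega_X).
$$
As $\delta\to0$, $\chi'(f_\delta)\to1$ pointwise, and Fatou's lemma gives (i). For (ii), let $w$ be a barrier with $|f|\leq w$. Apply (i) first to $f-w$ and then to $-f-w$.
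\end{proof}

\subsection{Degrees}

Lemma \ref{lem:stokes}(i), applied to $\log|s_\Xi|^2$ in \eqref{eq:omegaY}, shows that $\Lambda\omega_Y$ is integrable for every model. So a holomorphic vector bundle $E$ on a model has a degree
$$
\deg(E)=\frac1{\Vol}\int\tr(\imag\Lambda F_K),
$$
where $K$ is a smooth metric on $E$. By Lemma \ref{lem:stokes}(ii), it does not depend on $K$. For a torsion-free sheaf $\cF$ on $X$, we put $\deg(\cF)=\deg(p^\sharp\cF)$, using any model on which $p^\sharp\cF$ is locally free. Up to normalization, this is the definition of \cite{Pa}. When $X$ is smooth and $\omega$ is smooth on $X$, exceptional divisors have degree zero and we recover the usual degree.

\begin{lemma}\label{lem:effective}
An effective divisor $\Delta$ on a model has $\deg\cO(\Delta)\geq0$. The inequality is strict if $\Delta$ meets an open set that $p$ maps isomorphically into $U$.
\end{lemma}

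\begin{proof}
Let $\Theta$ be $\imag$ times the curvature of a smooth metric on $\cO(\Delta)$, and let $\Theta_\delta=\Theta+\ddb\log(|s_\Delta|^2+\delta)$. Then $\int\Lambda\Theta_\delta=\Vol\cdot\deg\cO(\Delta)$. The forms $\Theta_\delta-\delta(|s_\Delta|^2+\delta)^{-1}\Theta$ are semipositive and converge weakly to $2\pi[\Delta]$ as $\delta\to0$. Also $\int\delta(|s_\Delta|^2+\delta)^{-1}\Lambda\Theta\to0$ by dominated convergence. Both claims follow.
\end{proof}

\section{Gauge equations and stability}

\subsection{Twisted quiver sheaves}

Let $Q=(Q_0,Q_1)$ be a quiver, with head and tail maps $a\mapsto ha$ and $a\mapsto ta$. As in \cite[\S1]{AG}, there is no loss in taking $Q$ finite. For each arrow $a$, fix a coherent sheaf $M_a$ on $X$ that is locally free on $U$, and a smooth hermitian metric $q_a$ on $M_a|_U$. An \emph{$M$-twisted $Q$-sheaf} $\cR=(\cE,\phi)$ consists of coherent sheaves $\cE_v$, for $v\in Q_0$, and morphisms $\phi_a:\cE_{ta}\otimes M_a\to\cE_{ha}$, for $a\in Q_1$. It is torsion-free, or locally free, if all the $\cE_v$ are.

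Let $\cR\neq0$ be torsion-free, and locally free on $U$. Put $\cE=\oplus_v\cE_v$ and $r=\rk\cE$. A \emph{metric} $H$ on $\cR$ is a collection of smooth hermitian metrics $H_v$ on the bundles $\cE_v|_U$. A \emph{reference metric} $K$ is one that extends smoothly to the bundles $p^\sharp\cE_v$ on some model with centres over $X\setminus U$. Any two reference metrics are mutually bounded. We assume that
\begin{equation}\label{eq:L2}
\int|\phi|_K^2<\infty .
\end{equation}
This is automatic if the $(M_a,q_a)$ are smooth hermitian bundles on $X$, as in \cite{AG}. It is also automatic for Higgs bundles on a manifold, where $M=T_X$ and $q=\omega$, since then $|\phi|_K^2\leq C\Lambda\omega_X$.

\subsection{Gauge equations}

Fix real numbers $\sigma_v>0$ and $\tau_v$, for $v\in Q_0$. We view $\sigma$ and $\tau$ as endomorphisms of $\cE$. All endomorphisms below preserve the summands $\cE_v$. Define $m(H)$ by
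$$
m(H)_v=\sigma_v\imag\Lambda F_{H_v}+\sum_{ha=v}\phi_a\circ\phi_a^{*H}-\sum_{ta=v}\phi_a^{*H}\circ\phi_a-\tau_v\id .
$$
It is $H$-selfadjoint, and it does not change if $H$ is multiplied by a constant. By \eqref{eq:L2}, $|m(K)|$ is integrable.

\begin{definition}
The \emph{quiver $(\sigma,\tau)$-vortex equations} are $m(H)=0$. A metric $H$ is \emph{admissible} if $e^{-w}K\leq H\leq e^wK$ for some barrier $w$ on $U$.
\end{definition}

If $U=X$, every metric is admissible. In general some growth condition is needed. For instance, the unstable bundle $\cO(1)\oplus\cO(-1)$ on $\PP^1$ has a flat metric over $U=\CC$ with $|\log(K^{-1}H)|=O(\log|z|)$ at infinity.

\subsection{Stability}

\begin{definition}
The \emph{degree} and \emph{slope} of a non-zero torsion-free $Q$-sheaf $\cR$ are
$$
\deg_{\sigma,\tau}(\cR)=\sum_v\big(\sigma_v\deg(\cE_v)-\tau_v\rk(\cE_v)\big),\qquad
\mu_{\sigma,\tau}(\cR)=\frac{\deg_{\sigma,\tau}(\cR)}{\sum_v\sigma_v\rk(\cE_v)} .
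$$
We call $\cR$ \emph{stable} (resp.\ \emph{semistable}) if $\mu_{\sigma,\tau}(\cR'')>\mu_{\sigma,\tau}(\cR)$ (resp.\ $\geq$) for each torsion-free quotient $Q$-sheaf $\cR''\neq0,\cR$. We call it \emph{polystable} if it has stable torsion-free quotients $\cR_1,\dots,\cR_l$, of the same slope as $\cR$, such that $\cR\to\oplus_j\cR_j$ is generically an isomorphism.
\end{definition}

\begin{remark}
We shall see in \S\ref{sub:end} that $\cR\to\oplus_j\cR_j$ is then an isomorphism over $U$. So for $U=X$ these are the notions of \cite{AG}. In general $\omega$ may not detect a divisor in $X\setminus U$, and a splitting can only be expected over $U$ (cf.\ \cite{J2}). Replacing $\tau$ by $\tau+c\sigma$ does not affect stability, so we can always normalize $\deg_{\sigma,\tau}(\cR)=0$.
\end{remark}

\section{Hitchin--Kobayashi correspondence}

\begin{theorem}\label{thm:main}
Let $\omega$ be a finite Gauduchon metric on $U\subset X$. Suppose that either
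\begin{enumerate}
\item[(a)] $X$ is bimeromorphic to a compact K\"ahler manifold, or
\item[(b)] $\omega^{n-1}\geq c\,\omega_X^{n-1}$ on $U$ for some $c>0$.
\end{enumerate}
Let $\cR$ be a torsion-free $M$-twisted $Q$-sheaf on $X$, locally free on $U$, satisfying \eqref{eq:L2} and $\deg_{\sigma,\tau}(\cR)=0$.
\begin{enumerate}
\item[(i)] $\cR$ is polystable if and only if it has an admissible metric solving the quiver $(\sigma,\tau)$-vortex equations. Two such metrics differ by an automorphism of $\cR|_U$, and by a positive constant if $\cR$ is stable.
\item[(ii)] $\cR$ is semistable if and only if $\inf_H\int|m(H)|_H=0$, where $H$ runs over the admissible metrics.
\end{enumerate}
\end{theorem}

\begin{remark}
For $U=X$ and $\omega$ K\"ahler, part (i) is \cite[Theorem 3.1]{AG}. The metrics of \cite{Pa} satisfy (b), and those of \cite{J1,J2} fall under (a). Those papers also obtain finer information on the solution near $X\setminus U$, such as explicit growth rates or square integrable curvature. We make no such claim in our generality, and our use of `admissible' differs from that of \cite{BS}. Hypotheses (a) and (b) enter only through Proposition \ref{prop:coherent}.
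\end{remark}

\subsection{Preliminaries and notation}

We fix $\cR$ as in the theorem, and a reference metric $K$. Thus $\int\tr m(K)=0$. Unlabelled norms are taken with respect to $K$. We write $H=Kg$ and $g=e^s$, with $s$ selfadjoint. Then
\begin{equation}\label{eq:trace}
\tr m(K)-\tr m(H)=L\tr(\sigma s).
\end{equation}
For an endomorphism $f$ of $\cE$, let $Df$ be the collection of the forms $\sigma_v^{1/2}\dbar f_v$ and of the morphisms $\phi_a\circ(f_{ta}\otimes\id)-f_{ha}\circ\phi_a$. Thus $Df=0$ means that $f$ is an endomorphism of $\cR$.

\subsubsection{Subbundles}

By a \emph{subbundle} $\cR'$ of $\cR$ we mean a collection of holomorphic subbundles $\cE'_v\subset\cE_v|_W$, preserved by $\phi$, over some large open set $W$. We allow $W$ to shrink. Let $\pi_H$ be the $H$-orthogonal projection onto $\cR'$, and let $H'$ be the induced metric on $\cR'$. The Gauss--Codazzi formula, together with
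$|\pi_H\phi_a|_H^2-|\phi_a\pi_H|_H^2=|\pi_H\phi_a(1-\pi_H)|_H^2$, gives
\begin{equation}\label{eq:GC}
\tr m(H')=\tr(\pi_Hm(H))-|D\pi_H|_H^2 .
\end{equation}
We say that $\cR'$ has \emph{finite energy} if $\int|D\pi_K|^2<\infty$, and then we put
$$
d(\cR')=\frac1{\Vol}\int\tr m(K') .
$$
We call $\cR'$ \emph{coherent} if it is the restriction of the kernel of a torsion-free quotient $\cR\to\cR''$ on $X$. In that case the $\cE'_v$ extend to subbundles of the $p^\sharp\cE_v$ on a model where the $p^\sharp\cE_v''$ are also locally free. Hence $\cR'$ has finite energy, and
\begin{equation}\label{eq:dquot}
d(\cR')=-\deg_{\sigma,\tau}(\cR'').
\end{equation}

\begin{lemma}\label{lem:CW}
Let $H$ be admissible, with $|m(H)|_H$ integrable. A subbundle $\cR'$ has finite energy if and only if $\int|D\pi_H|^2_H<\infty$, and then
$$
\Vol\cdot\, d(\cR')=\int\tr(\pi_Hm(H))-\int|D\pi_H|_H^2 .
$$
\end{lemma}

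\begin{proof}
The function $f=\tr(\sigma\log(K'^{-1}H'))$ is small, and $Lf=\tr m(K')-\tr m(H')$. By \eqref{eq:GC}, both traces are bounded above by integrable functions. If one of them is integrable, Lemma \ref{lem:stokes}(ii) applies to $f$ or to $-f$. So the other is integrable too, with the same integral.
\end{proof}

In particular, finite energy and $d(\cR')$ do not depend on the reference metric.

\subsubsection{Comparison of two metrics}

Put $\Phi(g)=\tr(\sigma\log(1+g))$. The next lemma is pointwise. It holds for any hermitian metric $\omega$, any smooth $\phi$, and any pair of metrics $K$ and $H=Kg=Ke^s$.

\begin{lemma}\label{lem:identity}
Let $P=(1+g)^{-1}$ and $A=P^{-1/2}(DP)(1-P)^{-1/2}$. Then
\begin{align}
L\Phi(g)&=\tr\big((1-P)(m(K)-m(H))\big)+|A|^2,\label{eq:identity}\\
L\tr(\sigma\cosh s)&\geq\tr\big((\sinh s)(m(K)-m(H))\big).\label{eq:cosh}
\end{align}
\end{lemma}

\begin{proof}
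We apply \eqref{eq:GC} to the diagonal in $\cR\oplus\cR$, with the metric $K\oplus H$. The induced metric is $K+H=KP^{-1}$, and the orthogonal projection is $\Pi(x,y)=(z,z)$ with $z=Px+(1-P)y$. So \eqref{eq:trace} and \eqref{eq:GC} give
$$
\tr m(K)-L\Phi(g)=\tr\big(Pm(K)+(1-P)m(H)\big)-|D\Pi|^2_{K\oplus H}.
$$
Identify the quotient by the diagonal with $\cR$, by $(x,y)\mapsto y-x$. The quotient metric is $K(1-P)$. Taking adjoints, the norm of $D\Pi$ is the norm of the map from the diagonal to the quotient with components $\sigma^{1/2}(\partial_H-\partial_K)$ and $\phi^{*H}-\phi^{*K}$. This map is $g^{-1}D'g$, where $D'f=(\sigma^{1/2}\partial_Kf,[\phi^{*K},f])$. Since $D'$ is a derivation, $g^{-1}D'g=-(1-P)^{-1}(D'P)P^{-1}$. Its norm, from $KP^{-1}$ to $K(1-P)$, is $|(1-P)^{-1/2}(D'P)P^{-1/2}|=|A|$. This proves \eqref{eq:identity}.

Now replace $H$ by $\delta H$ in \eqref{eq:identity}, drop $|A|^2$, divide by $\delta$, and let $\delta\to0$. We get $L\tr(\sigma g)\geq\tr(g(m(K)-m(H)))$. Adding the same inequality with $K$ and $H$ exchanged gives \eqref{eq:cosh}.
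\end{proof}

\subsubsection{Barriers}

For an upper semicontinuous function $f$, the inequality $Lf\geq-\rho$ means that $Lu(x)\geq-\rho(x)$ whenever $u$ is smooth and $f-u$ has a local maximum at $x$.

\begin{lemma}\label{lem:barrier}
Let $W$ be a large open set, $B\Subset W$ a non-empty open set, and $\rho\geq0$ a smooth integrable function on $W$. There is a barrier $w$ on $W$ such that
$$
f\leq\sup_Bf+w
$$
for every upper semicontinuous function $f$ on $W$ that is bounded above and satisfies $Lf\geq-\rho$.
\end{lemma}

\begin{proof}
Put $\rho'=\rho+\Lambda\omega_X$, and choose a non-zero smooth function $\beta\geq0$ supported in $B$. Exhaust $W$ by an increasing sequence of smoothly bounded connected domains $W_k\Subset W$ containing $B$. Solve
$$
-Lw_k+\beta w_k=\rho'\ \text{ on }W_k,\qquad w_k=0\ \text{ on }\partial W_k .
$$
By the maximum principle, the $w_k$ are positive and increase with $k$. The function $\delta\chi(w_k/\delta-2)$ has compact support in $W_k$, so $\int_{W_k}\chi'(w_k/\delta-2)Lw_k\leq0$. Letting $\delta\to0$, we get $\int\beta w_k\leq\int\rho'$.

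Harnack's inequality for the differences $w_k-w_{k_0}$ now shows that the $w_k$ are locally bounded. So they converge to a smooth function $w\geq0$ with $Lw=\beta w-\rho'$ and $\int Lw\leq0$. Lemma \ref{lem:stokes}(i), applied to $-w$, gives the opposite inequality. Thus $w$ is a barrier.

Let $0<\delta<1$. If $f-\sup_Bf-w+\delta\psi$ is positive somewhere, it attains a positive maximum at a point outside $B$. At that point $L(w-\delta\psi)\leq-\rho'+\delta\Lambda\omega_X<-\rho$, which contradicts $Lf\geq-\rho$. Let $\delta\to0$ to conclude.
\end{proof}

\subsubsection{Regularity}

We need two regularity results. The first is the theorem of Uhlenbeck and Yau \cite[\S7]{UY} (see also \cite{Po}), which is local. Let $\pi$ be an endomorphism of class $L^2_{1,\rm loc}$ of a hermitian holomorphic bundle, with $\pi=\pi^*=\pi^2$ and $(1-\pi)\dbar\pi=0$. Then $\pi$ is, almost everywhere, the orthogonal projection onto a saturated coherent subsheaf.

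The second is the interior estimate of Bando and Siu \cite{BS}. We include a proof by rescaling, in the spirit of \cite{JW}, because $\omega$ need not be K\"ahler.

\begin{lemma}\label{lem:interior}
On an open set of a hermitian manifold, bounds on $|s|$ and $|\Lambda F_H|$ give $C^{1,\alpha}$ bounds on $s$ over compact subsets, for $0<\alpha<1$.
\end{lemma}

\begin{proof}
Work on a ball, in a holomorphic frame. The matrices $H$, $H^{-1}$ and $\Lambda\dbar(H^{-1}\partial H)$ are bounded, so by the $L^p$ estimates it is enough to bound $\nabla H$. Suppose that this fails along a sequence. Rescale about a point where $|\nabla H|$ times the distance to the boundary is largest. The $L^p$ estimates give a $C^1_{\rm loc}$ limit $H$ on Euclidean $\CC^n$, with $H^{\pm1}$ bounded, $\Lambda F_H=0$ and $|\nabla H(0)|=1$. This limit is smooth.

For each constant vector $e$, the function $H(e,e)$ is bounded and subharmonic, so its averages over large balls tend to its supremum. Hence there is a constant matrix $H_*\geq H$ such that the average of $|H-H_*|$ over large balls tends to zero. The same argument for the dual metric gives $H^{-1}\leq H_*^{-1}$. Thus $H=H_*$, a contradiction.
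\end{proof}

\subsection{Finite energy implies coherence}

\begin{proposition}\label{prop:coherent}
If {\rm(a)} or {\rm(b)} holds, every subbundle of finite energy is coherent.
\end{proposition}

In case (a) we have no lower bound on $\omega$. The following lemma takes its place.

\begin{lemma}\label{lem:mass}
Let $S$ be a K\"ahler form on a large open set $W$, with $S\geq\omega_X$ and $\Lambda S$ integrable. Then $\int_WS^n<\infty$.
\end{lemma}

\begin{proof}
We use three facts from Bedford--Taylor theory \cite{BT}: balayage, the Chern--Levine--Nirenberg inequality, and the comparison principle. Fix a coordinate ball $B\Subset W$. For $k>0$, let $V_k$ be the regularized supremum of all $S$-plurisubharmonic functions $u$ on $W$ with $u\leq k$ on $W$ and $u\leq0$ on $B$. Each such $u$ satisfies $Lu\geq-\Lambda S$. So Lemma \ref{lem:barrier} gives a smooth function $w$, independent of $k$, with
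$$
0\leq V_k\leq\min(k,w).
$$
By balayage, the measure $\nu_k=(S+\ddb V_k)^n$ vanishes on the open set $\{V_k<k\}\setminus\overline B$. By the Chern--Levine--Nirenberg inequality, $\nu_k(\overline B)\leq C$, with $C$ independent of $k$.

The set $G_k=\{V_k<k+\psi/2\}$ is relatively compact in $W$, because $V_k\geq0$, and it is contained in $\{V_k<k\}$. Since $S+\frac12\ddb\psi\geq\frac12S$, the comparison principle gives
$$
2^{-n}\int_{G_k}S^n\leq\int_{G_k}\big(S+\tfrac12\ddb\psi\big)^n\leq\nu_k(G_k)\leq C .
$$
Finally, $G_k$ contains $\{w<k+\psi/2\}$, and these sets exhaust $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coherent}]
It is enough to extend each $\cE'_v$ to a saturated subsheaf of $\cE_v$ on $X$, since the extensions are then preserved by $\phi$. Fix $v$, and let $\pi$ be the $K_v$-orthogonal projection onto $\cE'_v$. By the Gauss--Codazzi formula,
$$
\imag\tr F_{K'_v}=\imag\tr(\pi F_{K_v})-\gamma ,
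$$
where $\gamma$ is a semipositive $(1,1)$-form whose trace with respect to any hermitian metric is the corresponding $|\dbar\pi|^2$. By hypothesis, $\Lambda\gamma$ is integrable.

Suppose that (a) holds. Take a K\"ahler model $Y$ on which $K_v$ is smooth, with a K\"ahler form $\omega_Y\geq\omega_X$. Shrink $W$ so that $p$ is an isomorphism over it. For large $C$, the closed form $S=C\omega_Y-\imag\tr F_{K'_v}$ satisfies $S\geq\omega_Y+\gamma$, and $\Lambda S$ is integrable. By Lemma \ref{lem:mass},
$$
\int_W\gamma\wedge\omega_Y^{n-1}\leq\int_WS^n<\infty .
$$
The closed set $Y\setminus W$ has zero $(2n-1)$-dimensional Hausdorff measure, so $\pi$ is of class $L^2_1$ on $Y$. By the Uhlenbeck--Yau theorem it defines a saturated subsheaf $E'\subset p^\sharp\cE_v$. The kernel of $\cE_v\to p_*(p^\sharp\cE_v/E')$ is the required extension.

Suppose that (b) holds. Let $X^\circ\subset X_{\rm reg}$ be the set where $\cE$ is locally free. Its complement has codimension at least two. We may choose $K$ smooth on $X^\circ$. Since $\int_W\gamma\wedge\omega_X^{n-1}<\infty$, the same argument extends $\cE_v'$ to $X^\circ$.

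Near any point of $X$, choose sections of $\cE_v$ that generically form a basis. After reordering them, $\cE'_v$ is generically the graph of a matrix of meromorphic functions on $X^\circ$. These functions extend across $X\setminus X^\circ$ by Levi's theorem for normal spaces \cite[Chapter 9]{GR}. After clearing denominators, the sections of $\cE_v$ that lie generically in the graph form the kernel of a morphism to a free sheaf. These kernels glue to the required extension.
\end{proof}

\subsection{A special metric implies polystability}\label{sub:easy}

Suppose that $\inf\int|m(H)|_H=0$. By Lemma \ref{lem:CW}, every subbundle of finite energy has $d(\cR')\leq0$. So $\cR$ is semistable, by \eqref{eq:dquot}.

Now let $H$ be an admissible solution. Among the $H$-orthogonal decompositions $\cR=\oplus_j\cR'_j$ into non-zero subbundles, choose one with the largest number of summands. Any sum of the $\cR'_j$ has $D\pi_H=0$. So it has finite energy and $d=0$ by Lemma \ref{lem:CW}, and it is coherent by Proposition \ref{prop:coherent}. Let $\cR_j$ be the torsion-free quotient of $\cR$ with kernel $\oplus_{k\neq j}\cR'_k$. It has degree zero, and $\cR\to\oplus_j\cR_j$ is generically an isomorphism.

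If $\cR_j$ is not stable, it has a torsion-free quotient $\cR''\neq0,\cR_j$ of degree at most zero. The kernel of $\cR\to\cR''$ has $d\geq0$, so $D\pi_H=0$ for this kernel, by Lemma \ref{lem:CW}. Its orthogonal complement is then a subbundle, and this splits $\cR'_j$ further, a contradiction. Hence $\cR$ is polystable.

To prove uniqueness, let $H$ and $Hg$ be admissible solutions, and apply \eqref{eq:identity} to this pair. The function $\Phi(g)$ is small and $L\Phi(g)=|A|_H^2$, so $A=0$ by Lemma \ref{lem:stokes}(ii). Thus $Dg=0$. The eigenvalues of $g$ are then constant, since its characteristic polynomial is real and holomorphic. So $g^{1/2}$ is an automorphism of $\cR|_U$ relating the two metrics. The eigenbundles of $g$ form an $H$-orthogonal decomposition, hence are coherent with $d=0$. If $\cR$ is stable, there is only one of them. \qed

\subsection{The perturbed equations}

Let $\rho=(1+|m(K)|^2)^{1/2}$, a smooth integrable function on $U$. Weighting the usual perturbation by $\rho$ gives bounded solutions, although $m(K)$ may be unbounded.

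\begin{proposition}\label{prop:perturbed}
For $0<\varepsilon\leq1$ there is a metric $H_\varepsilon=Ke^{s_\varepsilon}$ on $\cR$ with
\begin{equation}\label{eq:perturbed}
m(H_\varepsilon)+\varepsilon\rho\,\sigma s_\varepsilon=0,\qquad |s_\varepsilon|\leq C/\varepsilon ,
\end{equation}
where $C$ depends only on $\sigma$ and $r$.
\end{proposition}

\begin{proof}
First suppose that $U$ is compact, but allow $\omega$ to be any hermitian metric and $\phi$ to be merely smooth. For $0\leq t\leq1$, consider the $K$-selfadjoint expression
$$
\cP_t(s)=e^{s/2}m(Ke^s)e^{-s/2}+\varepsilon\rho\,\sigma s-(1-t)m(K).
$$
If $\cP_t(s)=0$, then \eqref{eq:cosh} gives
$$
L\tr(\sigma\cosh s)\geq\varepsilon\rho\tr(\sigma s\sinh s)-t\rho|\sinh s| .
$$
So at a maximum point of $\tr(\sigma\cosh s)$, the operator norm of $s$ is at most $t\sqrt r/(\varepsilon\min_v\sigma_v)$. It follows that $|s|\leq C/\varepsilon$ everywhere, and that $s=0$ if $t=0$. The equation then bounds $\Lambda F_H$, and Lemma \ref{lem:interior} bounds $s$ in $C^{1,\alpha}$, uniformly in $t$.

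The second order part of $\cP_t(s)$ is $\frac12\sigma G(s)\nabla^*\nabla s$, where $G(s)=\sinh(\frac12\ad s)/(\frac12\ad s)$ is invertible on selfadjoint endomorphisms. So the equation can be written as
$$
s=T_t(s):=(\nabla^*\nabla+1)^{-1}b_t(x,s,\nabla s),
$$
with $b_t$ smooth. The $T_t$ form a compact homotopy on $C^{1,\alpha}$, and their fixed points are smooth and uniformly bounded.

The only fixed point of $T_0$ is $s=0$, and it is nondegenerate. Indeed, let $u$ lie in the kernel of the linearization of $\cP_0$ at $0$. Expanding \eqref{eq:cosh} to second order along $s=\delta u$ gives $\frac12L\tr(\sigma u^2)\geq\varepsilon\rho\tr(\sigma u^2)$, so $u=0$ by the maximum principle. Hence the Leray--Schauder degree is $\pm1$, and $\cP_1(s)=0$ has a solution. This solution satisfies \eqref{eq:perturbed}.

In general, take a model $Y$, isomorphic to $X$ over $U$, on which $K$ is smooth. Choose cut-off functions $0\leq\zeta_j\leq1$ with compact support in $U$, equal to $1$ on an exhausting sequence of compact sets. Apply the compact case on $Y$ to the metric $\zeta_j\omega+(1-\zeta_j)\omega_Y$ and the morphisms $\zeta_j\phi$, with the corresponding weight $\rho_j$. On any compact subset of $U$, the resulting equation is \eqref{eq:perturbed} for large $j$. By Lemma \ref{lem:interior} and the Schauder estimates, a subsequence of the solutions converges in $C^\infty_{\rm loc}(U)$.
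\end{proof}

\subsection{The limit of the perturbed equations}

\begin{proposition}\label{prop:existence}
\begin{enumerate}
\item[(i)] If $d(\cR')<0$ for every subbundle $\cR'\neq0,\cR$ of finite energy, then the vortex equations have an admissible solution.
\item[(ii)] If $d(\cR')\leq0$ for every subbundle of finite energy, then $\int|m(H_\varepsilon)|\to0$ along a sequence $\varepsilon\to0$.
\end{enumerate}
\end{proposition}

We begin with some estimates. Since $s_\varepsilon$ is bounded, \eqref{eq:trace} and Lemma \ref{lem:stokes}(ii) give $\int\tr m(H_\varepsilon)=0$, that is,
\begin{equation}\label{eq:balance}
\int\rho\tr(\sigma s_\varepsilon)=0 .
\end{equation}
By \eqref{eq:perturbed}, $|m(H_\varepsilon)|\leq C\rho$. Apply \eqref{eq:identity} to $K$ and $e^{-\theta}H_\varepsilon$, in either order. We obtain
\begin{equation}\label{eq:subsol}
L\Phi(e^{\pm(s_\varepsilon-\theta)})\geq-C\rho\qquad\text{for all }\theta\in\RR .
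\end{equation}
From here on, $C$ denotes constants independent of $\varepsilon$ and $\theta$.

Fix a coordinate ball $B$ with $2B\Subset U$. Let $\lambda^-_\varepsilon$ and $\lambda^+_\varepsilon$ be the infimum and the supremum over $B$ of the eigenvalues of $s_\varepsilon$, and put $\ell_\varepsilon=\lambda_\varepsilon^+-\lambda_\varepsilon^-$. Apply Lemma \ref{lem:barrier} to the bounded functions in \eqref{eq:subsol}, with $\theta=\lambda^\pm_\varepsilon$. These functions are at most $(\tr\sigma)\log2$ on $B$. So there is a barrier $w$ on $U$, independent of $\varepsilon$, such that
\begin{equation}\label{eq:sandwich}
\lambda_\varepsilon^--w\leq s_\varepsilon\leq\lambda_\varepsilon^++w .
\end{equation}
Along a sequence $\varepsilon_j\to0$, we write $s_j$ for $s_{\varepsilon_j}$, and so on.

\begin{lemma}\label{lem:destab}
If $\varepsilon_j\to0$ and $\ell_j\to\infty$, there is a subbundle $\cR'\neq0,\cR$ of finite energy with $d(\cR')\geq0$. If moreover $\inf_j\varepsilon_j\ell_j>0$, then $d(\cR')>0$.
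\end{lemma}

\begin{proof}
Cut $[\lambda_j^-,\lambda_j^+]$ into five equal intervals. Either the second or the fourth lies at distance at least $\ell_j/10$ from $0$. Call it $I_j$. The endomorphisms $P_\theta=(1+e^{s_j-\theta})^{-1}$ satisfy $\int_\RR\tr(P_\theta(1-P_\theta))\,d\theta=r$ at every point of $U$. So we can choose $\theta_j\in I_j$ such that $P_j=P_{\theta_j}$ satisfies
\begin{equation}\label{eq:almostproj}
\int\tr(P_j(1-P_j))\leq5r\Vol/\ell_j .
\end{equation}
Let $A_j=P_j^{-1/2}(DP_j)(1-P_j)^{-1/2}$. Integrate \eqref{eq:identity} for $K$ and $e^{-\theta_j}H_j$, using Lemma \ref{lem:stokes}(ii) and \eqref{eq:balance}. This gives
$$
\int\tr(P_jm(K))-\int|A_j|^2=-\varepsilon_j\int\rho\tr(\sigma P_js_j)=\varepsilon_j\int\rho\tr(\sigma(1-P_j)s_j).
$$
Now $P_j(s_j-\theta_j)\leq1$ and $(1-P_j)(s_j-\theta_j)\geq-1$. Use the middle expression if $\theta_j<0$, and the last one if $\theta_j>0$. In both cases,
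\begin{equation}\label{eq:key}
\int\tr(P_jm(K))-\int|A_j|^2\geq\frac{\varepsilon_j\ell_j}{10}\,\kappa_j-C\varepsilon_j,
\end{equation}
where $\kappa_j$ is the smaller of $\int\rho\tr(\sigma P_j)$ and $\int\rho\tr(\sigma(1-P_j))$.

By \eqref{eq:key}, the $A_j$ are bounded in $L^2$. Since $|DP_j|\leq|A_j|$ and $P_j$ is selfadjoint, the $P_j$ are bounded in $L^2_{1,\rm loc}$. After passing to a subsequence, $P_j\to\pi$ almost everywhere and weakly in $L^2_{1,\rm loc}$, and $A_j\to A$ weakly in $L^2$. By \eqref{eq:almostproj}, $\pi$ is an orthogonal projection. Passing to the limit in $DP_j=P_j^{1/2}A_j(1-P_j)^{1/2}$ gives $D\pi=\pi A(1-\pi)$. Hence
$$
(1-\pi)\dbar\pi=0,\qquad(1-\pi)\phi\pi=0,\qquad\int|D\pi|^2\leq\liminf_j\int|A_j|^2 .
$$
By the Uhlenbeck--Yau theorem, $\pi$ defines a subbundle $\cR'$ of finite energy.

We claim that $\pi\neq0,1$. Let $f_j=\Phi(e^{s_j-\theta_j})/\ell_j$. Since $\lambda_j^+-\theta_j\geq\ell_j/5$, we have $\sup_Bf_j\geq\min_v\sigma_v/5$. By \eqref{eq:subsol} and the local maximum principle \cite[Theorem 9.20]{GT},
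$$
\sup_Bf_j\leq C\int_{2B}f_j+C/\ell_j .
$$
By \eqref{eq:sandwich}, the $f_j$ are uniformly bounded on $2B$. If $\pi=1$, then $f_j\to0$ almost everywhere, so the right hand side tends to zero, a contradiction. The same argument with $\Phi(e^{\theta_j-s_j})$ excludes $\pi=0$.

It follows that $\kappa_j$ has a positive limit $\kappa$. By \eqref{eq:GC} and \eqref{eq:key},
$$
\Vol\cdot\, d(\cR')=\int\tr(\pi m(K))-\int|D\pi|^2\geq\frac\kappa{10}\,\inf_j\varepsilon_j\ell_j .
$$
This proves both assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
In case (ii), Lemma \ref{lem:destab} shows that $\varepsilon_j\ell_j\to0$ for some sequence $\varepsilon_j\to0$. By \eqref{eq:sandwich}, $\varepsilon_j(s_j-\lambda_j^-)\to0$ locally uniformly. Since $\varepsilon_js_j$ is uniformly bounded, \eqref{eq:balance} and dominated convergence force $\varepsilon_j\lambda_j^-\to0$. Hence $m(H_j)=-\varepsilon_j\rho\,\sigma s_j$ tends to zero locally uniformly and in $L^1$.

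In case (i), Lemma \ref{lem:destab} gives a sequence $\varepsilon_j\to0$ with $\ell_j\leq C$. The previous paragraph applies to it. The metrics $\widehat H_j=e^{-\lambda_j^-}H_j=Ke^{\hat s_j}$ satisfy
$$
e^{-w}K\leq\widehat H_j\leq e^{w+C}K,\qquad m(\widehat H_j)=-\rho\,\sigma(\varepsilon_j\hat s_j+\varepsilon_j\lambda_j^-).
$$
By Lemma \ref{lem:interior} and the Schauder estimates, a subsequence converges in $C^\infty_{\rm loc}(U)$. The limit is an admissible solution.
\end{proof}

\subsection{Polystability implies the existence of a special metric}\label{sub:end}

By Proposition \ref{prop:coherent} and \eqref{eq:dquot}, a stable (resp.\ semistable) $\cR$ satisfies the hypothesis of part (i) (resp.\ (ii)) of Proposition \ref{prop:existence}. The metrics $H_\varepsilon$ are admissible, and $m(H_\varepsilon)$ has the same norm for $K$ and $H_\varepsilon$. So only the polystable case remains.

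Let $f:\cR\to\oplus_j\cR_j$ be as in the definition of polystability. The $\cR_j$ are locally free on an open set $U'\subset U$ whose complement in $U$ has codimension at least two. Take a model, isomorphic to $X$ over $U'$, on which all the sheaves become locally free. Let $\Delta_v$ be the divisor of $\det f_v$. Then
$$
\sum_v\sigma_v\deg\cO(\Delta_v)=\sum_j\deg_{\sigma,\tau}(\cR_j)-\deg_{\sigma,\tau}(\cR)=0 .
$$
By Lemma \ref{lem:effective}, $f$ is an isomorphism over $U'$. Since $\cE|_U$ is reflexive and the target is torsion-free, $f$ is an isomorphism over $U$. In particular, the $\cR_j$ are locally free on $U$.

The quotient metrics $K_j$ of $K$ are reference metrics on the $\cR_j$, and they satisfy \eqref{eq:L2}. By the stable case, each $\cR_j$ has an admissible solution $H_j$. Then $H=f^*(\oplus_jH_j)$ solves the equations on $\cR$.

To see that $H$ is admissible, write $f^*(\oplus_jK_j)=Ke^u$. The endomorphism $u$ is bounded above. So $w=C-\tr(\sigma u)$ is positive for large $C$, and $|u|\leq C'w$. By \eqref{eq:trace}, $Lw$ is integrable, and
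$$
\int Lw=\Vol\cdot\Big(\sum_j\deg_{\sigma,\tau}(\cR_j)-\deg_{\sigma,\tau}(\cR)\Big)=0 .
$$
Thus $w$ is a barrier, and $H$ is admissible. Together with \S\ref{sub:easy}, this proves Theorem \ref{thm:main}. \qed

\section{Examples}

\subsection{Positive currents and big classes}

Let $X$ be a compact K\"ahler manifold, and let $T$ be a closed positive $(1,1)$-current that is a K\"ahler metric on $U$. The trivial extensions of the forms $T^k|_U$ are the non-pluripolar products $\langle T^k\rangle$, which are closed and have finite mass \cite[\S1]{BEGZ}. So $T$ is a finite Gauduchon metric, and Theorem \ref{thm:main} applies to it, whatever its singularities are.

If $T$ has minimal singularities in a big class $\alpha$, then the degree depends only on $\alpha$:
\begin{equation}\label{eq:bigdeg}
\deg(\cF)=\frac{2\pi n}{\langle\alpha^n\rangle}\;c_1(p^\sharp\cF)\cdot\big\langle(p^*\alpha)^{n-1}\big\rangle .
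\end{equation}
For nef $\alpha$, the intersection number here is $c_1(\cF)\cdot\alpha^{n-1}$.

\begin{corollary}\label{cor:big}
Every big class $\alpha$ on a compact K\"ahler manifold contains a current with minimal singularities that is a K\"ahler metric on the ample locus. Let $T$ be any such current, and let $U$ be a Zariski open subset of the ample locus. A torsion-free $Q$-sheaf $\cR$, locally free on $U$ and satisfying \eqref{eq:L2} and $\deg_{\sigma,\tau}(\cR)=0$, is polystable for the degree \eqref{eq:bigdeg} if and only if it has an admissible solution of the vortex equations with respect to $T$.
\end{corollary}

\begin{proof}
Only the first statement needs proof. Let $\vartheta$ be a smooth form in $\alpha$. There is a K\"ahler current $\vartheta+\ddb\varphi_0$, with $\varphi_0\leq0$, that is smooth on the ample locus \cite[Theorem 3.17]{Bo}. The largest non-positive $\vartheta$-plurisubharmonic function $V$ is continuous there \cite{DT}. So
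$$
\varphi=\sum_{k\geq1}2^{-k}\max(V-k,\varphi_0)
$$
is continuous and strictly $\vartheta$-plurisubharmonic on the ample locus, and $V-2\leq\varphi\leq V$. By Richberg's theorem \cite{Ri}, there is a smooth strictly $\vartheta$-plurisubharmonic function on the ample locus within distance $1$ of $\varphi$. It is bounded above, so it extends to $X$, and the extension has minimal singularities.
\end{proof}

\subsection{A stable bundle with no special metric}

\begin{proposition}\label{prop:counter}
There are a compact complex threefold $X$, a finite Gauduchon metric $\omega$ on a Zariski open subset, and a stable rank two bundle $\cE$ on $X$, for which $\inf\int|m(H)|_H>0$ over admissible metrics. The metric $\omega$ can be taken K\"ahler. Thus both parts of Theorem \ref{thm:main} fail if {\rm(a)} and {\rm(b)} are omitted.
\end{proposition}

\begin{proof}
Let $\widehat\PP$ be the blow-up of $\PP^2$ at a point $o$, with exceptional curve $e$. Let $X$ be the quotient by $2^\ZZ$ of the complement of the zero section in $\cO(e)$. It is a principal bundle over $\widehat\PP$, with fibre the elliptic curve $\Sigma=\CC^*/2^\ZZ$. The part of $X$ over $e$ is a Hopf surface, which has $H_2=0$. So every line bundle on $X$ has degree zero on the fibres.

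The canonical section of $\cO(e)$ identifies the complement $U$ of the Hopf surface with $\Sigma\times(\PP^2\setminus o)$. Let $\omega$ be the restriction of a product K\"ahler metric on $Z=\Sigma\times\PP^2$. Let $z=(z_1,z_2)$ be coordinates centred at $o$, and let $\zeta\in\CC^*$ be the coordinate on $\Sigma$. Where $|z_2|\leq|z_1|$, the functions $z_1$, $z_2/z_1$ and $\log(\zeta z_1)$ are local coordinates on $X$, and similarly where $|z_1|\leq|z_2|$. Hence $\Lambda\omega_X=O(|z|^{-2})$, which is integrable. So $\omega$ is a finite Gauduchon metric.

Let $N$ be a line bundle of degree two on $\Sigma$, with its evaluation sequence
$$
0\to N^{-1}\to H^0(N)\otimes\cO\to N\to0 ,\qquad H^0(N)\cong\CC^2 .
$$
Let $J=\Sigma\times J_0$, where $J_0\subset\PP^2$ is a smooth curve missing $o$. Let $a$ and $b$ be the degrees of $N$ and $\cO(J)$ on $(Z,\omega)$. Choose $J_0$ of such large degree that $b>2a$, and put
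$$
\cE=\ker\big(\cO_X^2\to N|_J\big).
$$
The same formula defines a bundle $\cE_Z$ on $Z$, which agrees with $\cE$ on $U$. Take $K$ to be the standard metric on $\cO^2$ outside a small neighbourhood of $J$. Then $K$ is smooth on both $X$ and $Z$, so $\deg(\cE)=-b$. We take $\sigma=1$ and $\tau=-b/2$. By the Chern--Weil formula on $Z$, a saturated rank one subsheaf $\cF\subset\cE_Z$ has finite energy, and $d(\cF)=\deg_Z(\cF)+b/2$.

The subbundle $N^{-1}\subset\cE_Z$ has $d=b/2-a>0$. By Lemma \ref{lem:CW}, $\int|m(H)|_H\geq\Vol\cdot(b/2-a)$ for every admissible $H$.

It remains to show that $\cE$ is stable on $X$. Let $\cF\subset\cE$ be a saturated rank one subsheaf, and let $\widetilde\cF$ be its saturation in $\cO_X^2$. The line bundle $\widetilde\cF$ has degree zero on the fibres, so it is a constant line in $\CC^2$ along the general fibre. It is therefore given by a meromorphic map from $\PP^2\setminus o$ to $\PP^1$, and this map is rational by Levi's theorem. So on $U$, $\widetilde\cF$ is the pull-back of a saturated subsheaf $\cO(-k)\subset\cO^2_{\PP^2}$, with $k\geq0$.

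A non-zero constant vector is a non-zero section of $N$, so $\widetilde\cF\to N|_J$ does not vanish identically. Hence $\cF=\widetilde\cF(-J)$. Therefore $d(\cF)\leq-b+b/2<0$, and $\cE$ is stable by \eqref{eq:dquot}.
\end{proof}

\end{document}
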